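\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\N}{\mathcal N}
\title{Anytime-valid inference for time series without limit theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We construct a confidence sequence for time-series parameters whose validity rests on no limit theorem. It needs two first-moment inequalities: the error of the estimator decays at some polynomial rate, and its errors on consecutive blocks obey a law of large numbers at some polynomial rate. The rate of convergence, the error distribution and the memory of the series are unknown, and the variance may be infinite. Given bounds on the constants in the two inequalities, simultaneous coverage is at least $1-\alpha$ in finite samples. Without such bounds, the parameter is still covered at all late times, almost surely.\\
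The sequence learns its boundary from the data. In standard short- and long-memory models with Gaussian limits, its half-width is at most $(1+o_P(1))\sigma_n\sqrt{2\log\log n}$, where $\sigma_n$ is the asymptotic standard error. The same procedure finds the larger boundaries required by Hermite and stable limits. Lower bounds show that the constant is optimal for short-memory Gaussian series, that fixed-sample intervals cannot adapt in this way, and that without the second inequality $\sqrt{\log\log n}$ must be replaced by $\log n$.
\end{abstract}

\section{Introduction}

An analyst who monitors a time series $(X_t)$ wants an error margin for a parameter $\theta$ after each observation, and wants to stop whenever the results suggest it. A confidence sequence (Darling and Robbins, 1967) permits this. It consists of sets $C_n$, computed from $X_1,\dots,X_n$, such that
\begin{equation}\label{eq:cs}
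\PP(\theta\in C_n\text{ for all }n\ge1)\ge1-\alpha .
\end{equation}
For independent data and martingale differences there is a rich finite-sample theory (Howard et al., 2021). When the serial dependence is unknown, the usual target is the asymptotic guarantee of Waudby-Smith et al.\ (2024), in which monitoring starts at time $m$ and
\begin{equation}\label{eq:acs}
\liminf_{m\to\infty}\PP(\theta\in C_{n,m}\text{ for all }n\ge m)\ge1-\alpha .
\end{equation}
Gnettner and Kirch (2025) and Ge and Liu (2026) treat means by estimating the long-run variance, the latter also for nonstationary series. Kutta and Shao (2026) reach nonlinear parameters through self-normalization, and their three-block normalizer attains the width rate of the law of the iterated logarithm (LIL). They assume geometrically decaying dependence, more than four moments and an asymptotically linear estimator.

These methods all rely on a Brownian approximation, which has two consequences. First, there is no $m$ at which the nominal level is guaranteed. Second, the boundary is that of Brownian motion, whether or not this suits the data. For the mean of fractional Gaussian noise with Hurst index $H>1/2$, the three-block sequence with LIL weight has coverage zero for every $m$: its normalizer converges by the ergodic theorem, while $\sqrt n$ times the error has order $n^{H-1/2}$. Estimating the rate of convergence does not settle the matter either. The error exceeds its typical size infinitely often by a factor $\sqrt{\log\log n}$ for Gaussian limits, by a higher power of $\log\log n$ for Hermite limits (Mori and Oodaira, 1986), and by a power of $\log n$ for stable limits (Chover, 1966). The analyst rarely knows which law applies.

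At a fixed sample size, unknown rates and limit laws are handled by subsampling (Politis and Romano, 1994; Bertail et al., 1999; Hall et al., 1998; Bai et al., 2016). Blanchet et al.\ (2026) extend subsampling to fixed-width stopping under a functional limit theorem, with asymptotic coverage at the prescribed stopping time. These results do not give simultaneous coverage. That requires an error probability of roughly $1/\log n$ for each doubling of $n$, a level at which weak convergence says nothing.

Our approach does not assume that the error distribution at sample size $n$ resembles the one on smaller blocks. We show that it cannot be worse than on all smaller scales very often, and we pay separately for the exceptions. This gives the following results.
\begin{itemize}
\item \textbf{Finite-sample coverage without a limit theorem.} We prove \eqref{eq:cs} for arbitrary estimators in normed spaces under two first-moment inequalities with known constants. If the constants are unknown, \eqref{eq:acs} still holds.
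\item \textbf{A learned boundary.} When the error distribution is regular, the radius is to first order at most its quantile at level about $1/\log n$. One procedure thus adapts to short memory, long memory, non-central limits and infinite variance. In the setting of Kutta and Shao (2026) it attains the LIL constant as well as the rate.
\item \textbf{Lower bounds.} The constant is optimal for short-memory Gaussian series, even when the covariance is known. Validity over our class costs a fixed-sample interval an arbitrarily large factor, but costs the confidence sequence nothing to first order. Without our second inequality this fails.
\end{itemize}
To our knowledge, no earlier confidence sequence adapts to an unknown memory parameter. The contribution is theoretical: our numerical constants are not suited to applications (see Section~\ref{sec:disc}). Proofs are in the appendix.

\section{Statistical Methodology}

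Let $\theta$ lie in a space with norm $|\cdot|$, and let $\widehat\theta_{a:b}$ be an estimator computed from $X_a,\dots,X_b$. All distances below are assumed measurable. The errors on consecutive blocks of length $\ell$ are
\[
e_{\ell,i}=|\widehat\theta_{(i-1)\ell+1:i\ell}-\theta|,\qquad e_\ell=e_{\ell,1}.
\]
We write $s(\ell)=\E e_\ell$ for the mean error and $q(\ell,p)=\inf\{x\ge0:\PP(e_\ell>x)\le p\}$ for its upper quantile. At time $n\ge\ell$, put $B=\lfloor n/\ell\rfloor$ and form the observable distances
\[
\widehat e_{i}=|\widehat\theta_{(i-1)\ell+1:i\ell}-\widehat\theta_{1:B\ell}|,\qquad i=1,\dots,B .
\]
Let $\widehat V_n(\ell)$ be their average, and let $\widehat q_n(\ell,p)$ be the $\lceil pB\rceil$-th largest of them.

\subsection{Critical values from smaller scales}

\textbf{Motivation part I.} The ideal radius at time $n$ is $q(n,p)$, but we observe only one block of length $n$. Choose a number of blocks $M$ and write
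\[
q(n,p)=\rho(n)\,s(n/M).
\]
The second factor is estimated by the normalizer $\widehat V_n(n/M)$. The first is a dimensionless critical value. In a self-similar model it does not depend on $n$ and can be estimated on smaller blocks. Comparing two block lengths in this way goes back to Hall et al.\ (1998) and Bertail et al.\ (1999). Having no such model, we use the largest value of $\rho$ over the earlier scales.

\smallskip\noindent
\textbf{Motivation part II.} This running maximum is too small only when $\rho$ has recently set a record. If $M$ is a large power of $1/p$, then $\rho\le1$. Put a floor under $\rho$ and ignore records by less than a factor $1+\eta$. The number of records over the whole infinite horizon is then bounded, as in the doubling arguments of online learning. Each record becomes visible once $n$ has grown by the factor $M$. Hence only polylogarithmically many scales, in terms of $1/p$, are affected.

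At these scales we fall back on a larger value of $p$, whose quantile can be learned sooner. We do not know which scales they are, so we run a ladder of levels $p_0>p_1>\cdots$ and report the largest radius. The lowest level needs no extrapolation.

\subsection{The confidence sequence}

Fix $\alpha\in(0,1)$ and an integer $A\ge0$. For an integer $J\ge2$ put
\[
\eta=1/J,\qquad \alpha_J=\frac{\alpha}{J(J-1)},\qquad \N=\{(J+i)2^k:\ 0\le i<J,\ k\ge0\}.
\]
As in the stitching method of Howard et al.\ (2021), $\N$ is a geometric grid. It has $J$ points per doubling. For each level $h=0,1,\dots$ define
\begin{gather*}
D_h=A+J+h^2,\qquad M_h=2^{D_h},\qquad \ell_h=JM_h^2\,2^{2^h},\\
N_h=2^hJ^2D_h^2,\qquad p_h=\frac{\alpha_J}{5(h+1)(h+2)N_{h+1}} .
\end{gather*}
The dependence on $J$ is suppressed. Grid points $\ell\ge\ell_h$ are divisible by $M_h$, and $p_h<1/6$.

For $n\in\N$ with $n\ge\ell_h$, the earlier scales are $W_h(n)=\{\ell\in\N:\ell_h\le\ell\le n/M_h\}$. The critical value at level $h$ is
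\[
\widehat c_h(n)=\max\Big\{M_h^{-h},\max_{\ell\in W_h(n)}\widehat\rho_{h,n}(\ell)\Big\},\qquad
\widehat\rho_{h,n}(\ell)=\min\Big\{1,\frac{\widehat q_n(\ell,p_h)+2\widehat V_n(\ell)}{\widehat V_n(\ell/M_h)}\Big\}.
\]
An empty maximum is $0$, and $\widehat\rho_{h,n}(\ell)=1$ if the denominator vanishes. Note that $\widehat c_h(n)\le1$. For $n\in\N$ with $n\ge\ell_0$ set
\begin{equation}\label{eq:rJ}
r_J(n)=\frac{(1+\eta)^2}{1-\eta}\max_{h:\,\ell_h\le n}\widehat c_h(n)\,\widehat V_n(n/M_h).
\end{equation}
Finally, for arbitrary $n$, let $n_J$ be the last point of the $J$th grid not exceeding $n$, and define
\begin{equation}\label{eq:C}
w_n=\min_J\big\{|\widehat\theta_{1:n}-\widehat\theta_{1:n_J}|+r_J(n_J)\big\},\qquad C_n=\{x:|x-\widehat\theta_{1:n}|\le w_n\}.
\end{equation}
The minimum runs over the finitely many $J$ with $\ell_0\le n$. It is $\infty$ if there are none, that is, for $n<2^{2A+6}$. The only design constant is $A$, and $O(\log^3n)$ block lengths are used up to time $n$.

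\section{Theory}

\subsection{General theory}

\begin{assumption}\label{ass}
There are $K\ge1$, $\delta\in(0,1]$ and $L\in\mathbb N$ such that, for all integers $\ell\ge L$ and $B\ge1$, we have $0<s(\ell)<\infty$ and:
\begin{itemize}
\item[(i)] $s(B\ell)\le KB^{-\delta}s(\ell)$;
\item[(ii)] for every $1$-Lipschitz function $\varphi:[0,\infty)\to\mathbb R$,
\[
\E\Big|\frac1B\sum_{i=1}^B\varphi(e_{\ell,i})-\E\varphi(e_\ell)\Big|\le K\min(B,\ell)^{-\delta}s(\ell).
\]
\end{itemize}
\end{assumption}

Condition (i) says that more data help, and (ii) that the error distribution can be learned from many blocks. Both are measured in units of the unknown error $s(\ell)$, and $\delta$ may be far below the true rate of convergence. Stationarity is not assumed. Some restriction is needed for \eqref{eq:cs} (Bahadur and Savage, 1956). Ours plays a role similar to that of the self-similarity conditions for adaptive confidence bands (Gin\'e and Nickl, 2010).

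\begin{theorem}[Time-uniform coverage]\label{thm:cover}
Suppose Assumption~\ref{ass} holds.
\begin{itemize}
\item[(a)] There is an explicit integer $A_0=A_0(K,\delta,L,\alpha)\le C\{\delta^{-2}+\delta^{-1}\log(K/\alpha)+\log L\}$, with $C$ an absolute constant, such that for $A\ge A_0$
\[
\PP(\theta\in C_n\text{ for all }n\ge1)\ge1-\alpha .
\]
\item[(b)] For every $A\ge0$, almost surely $\theta\in C_n$ for all but finitely many $n$.
\end{itemize}
\end{theorem}

We next bound the radius. The notation $w_n\le(1+o_P(1))b_n$ means that $\PP(w_n\le(1+\varepsilon)b_n)\to1$ for every $\varepsilon>0$.

\begin{theorem}[The learned boundary]\label{thm:width}
Suppose Assumption~\ref{ass} holds, and let $A\ge0$ be arbitrary.
\begin{itemize}
\item[(a)] For some $C<\infty$ and all large $n$,
\[
\E w_n\le C\max\{s(\ell):\ ne^{-C(\log\log n)^2}\le\ell\le n\}.
\]
\item[(b)] Suppose also that $s(\ell)\sim G\ell^{-\gamma}(\log\ell)^\beta$ with $G,\gamma>0$ and $\beta\in\mathbb R$. Let $g:(0,1)\to(0,\infty)$ be any nonincreasing function with $g(0+)=\infty$ and
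\begin{equation}\label{eq:g}
\limsup_{p\to0}\ \sup_{\ell:\,\log\ell\ge p^{-1/2}}\frac{q(\ell,p)}{s(\ell)g(p)}\le1 .
\end{equation}
Then
\[
w_n\le(1+o_P(1))\,s(n)\,g(\bar p_n),\qquad \bar p_n=\frac1{\log n\,(\log\log n)^7}.
\]
\end{itemize}
\end{theorem}

The procedure knows none of $G,\gamma,\beta$ and $g$. The bound in (b) does not involve $A$, so the finite-sample guarantee costs nothing to first order. The extra conditions in (b) concern only the width. Coverage does not depend on them.

\begin{corollary}[Stopping and sharp asymptotic coverage]\label{cor}
Suppose Assumption~\ref{ass} holds. If $A\ge A_0$, then $\PP(\theta\in C_\nu)\ge1-\alpha$ for every finite random time $\nu$. For every $A$, the sets $C_n$ satisfy \eqref{eq:acs} with limit one. If sets $C'_{n,m}$ satisfy \eqref{eq:acs} with limit exactly $1-\alpha$, then so do the sets $C'_{n,m}\cap C_n$.
\end{corollary}

Thus an asymptotically sharp method can be intersected with $C_n$. It keeps its limiting level and inherits our bound on the long-run width.

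\subsection{Examples}

\textbf{Gaussian series with unknown covariance.} Here the constants are explicit.

\begin{proposition}\label{prop:gauss}
Let $(X_t)$ be a stationary Gaussian series whose block means have positive variance, and estimate its mean by the sample mean. Suppose that, for all $\ell$ and $B$, the correlation matrix of $B$ consecutive block means of length $\ell$ has largest eigenvalue at most $\lambda B^{1-2\delta}$. Then Assumption~\ref{ass} holds with $K=\sqrt{\pi\lambda/2}$ and $L=1$.

For $\lambda=2$ and $\delta\le1/2$, the condition holds for fractional Gaussian noise with $H\in[1/2,1-\delta]$, for every spectral density with $0<\sup f\le2\inf f<\infty$, and for sums of independent series of these types.
\end{proposition}

The scale is unrestricted, and the long-run variance need not exist.

\smallskip\noindent
\textbf{Short memory, long memory and heavy tails.} Let $Y_t=F(\varepsilon_t,\varepsilon_{t-1},\dots)$ with i.i.d.\ innovations, and write $\bar Y_{a:b}$ for its block means. We consider estimators such that, for some $\xi>0$,
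\begin{equation}\label{eq:lin}
\widehat\theta_{a:b}-\theta=\bar Y_{a:b}+R_{a:b},\qquad \sup_a\E|R_{a:a+\ell-1}|\le C\ell^{-\gamma-\xi}.
\end{equation}
The process $Y$ and the exponent $\gamma$ are of one of four types. Throughout, $a_j\sim cj^{d-1}$ with $c\neq0$.
\begin{itemize}
\item[(S)] $Y$ is real and centered, has a finite third moment and positive long-run variance, and $\|Y_j-Y_j^\star\|_3\le C\chi^j$ for some $\chi<1$. Here $Y_j^\star$ is $Y_j$ with $\varepsilon_0$ replaced by an independent copy (Wu, 2005), and $\gamma=1/2$.
\item[(L)] $Y_t=\sum_{j\ge0}a_j\varepsilon_{t-j}$ with $0<d<1/2$. The innovations are real, centered and nondegenerate, with a finite third moment. Here $\gamma=1/2-d$.
\item[(H)] $Y_t$ is a nonzero multiple of the $k$th Hermite polynomial of $Z_t$, where $Z$ is a Gaussian series of type (L) with unit variance. Here $k\ge2$ and $\gamma=k(1/2-d)<1/2$.
\item[(T)] $Y_t=\sum_{j\ge0}a_j\varepsilon_{t-j}$ with $0<d<1-1/\tau$, or $Y_t=\varepsilon_t$ and $d=0$. The innovations are nondegenerate and symmetric $\tau$-stable in a separable Banach space, with $1<\tau\le2$. Here $\gamma=1-d-1/\tau$.
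\end{itemize}

\begin{theorem}[Verification of the assumptions]\label{thm:ex}
In each of the four cases, \eqref{eq:lin} implies Assumption~\ref{ass} for some $(K,\delta,L)$. Moreover, for every $A$,
\begin{align*}
w_n&\le(1+o_P(1))\,\sigma_n\sqrt{2\log\log n}&&\text{in (S), (L), and (T) with }\tau=2,\\
w_n&=O_P\big(n^{-\gamma}(\log\log n)^{k/2}\big)&&\text{in (H)},\\
w_n&=O_P\big(n^{-\gamma}(\log n)^{1/\tau}(\log\log n)^{7/\tau}\big)&&\text{in (T) with }\tau<2.
\end{align*}
Here $\sigma_n^2=\Var(\bar Y_{1:n})$ in the real case. In general, $\sigma_n^2$ is the supremum of $\Var f(\bar Y_{1:n})$ over linear functionals $f$ of norm at most one.
\end{theorem}

Assumption 3.2 of Kutta and Shao (2026) implies \eqref{eq:lin} with type (S). The theorem therefore covers their examples: quantiles, expectiles, expected shortfall and the lag-one coefficient. Nonlinear parameters are also covered under long memory. The next result is an $L^1$ form of the classical reduction principle (Dobrushin and Major, 1979; Ho and Hsing, 1996).

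\begin{proposition}\label{prop:nonlin}
Let $Z$ be a Gaussian series of type (L) with unit variance. Sample quantiles of $Z$, at any level in $(0,1)$, satisfy \eqref{eq:lin} with $Y=Z$. If $\psi(Z_0)\in L^2$ has Hermite rank $k$ and $k(1-2d)<1$, then the sample mean of $\psi(Z_t)$ satisfies \eqref{eq:lin} with type (L) for $k=1$ and type (H) for $k\ge2$.
\end{proposition}

\section{Comparison with the best possible widths}

We now consider intervals $I_n$ for the mean of a real series, of length $|I_n|$. They are required to be translation equivariant: adding a constant to the data shifts $I_n$ by that constant. This holds for $C_n$. Assumption~\ref{ass} is understood for the sample mean.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $0<\alpha<1/5$.
\begin{itemize}
\item[(a)] Fix a stationary Gaussian series with nonsingular covariance matrices. Suppose the variance $v_n$ of the best linear unbiased estimator of its mean is regularly varying with negative index. If $(I_n)$ satisfies \eqref{eq:cs} for this series, then for every $\varepsilon\in(0,1)$
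\[
\limsup_{n\to\infty}\PP\big(|I_n|\ge2(1-\varepsilon)\sqrt{2v_n\log\log n}\big)\ge1-2\alpha .
\]
\item[(b)] Fix $n$ and $K\ge3$. Suppose $I_n$ has coverage at least $1-\alpha$ for all stationary series satisfying Assumption~\ref{ass} with constants $(K,1/2,1)$. Then, for i.i.d.\ $N(0,1)$ data,
\[
\PP\big(|I_n|\ge K/(5\sqrt n)\big)\ge1-5\alpha .
\]
\item[(c)] There is an absolute constant $K$ with the following property. Suppose $(I_n)$ satisfies \eqref{eq:cs} for all stationary series satisfying condition (i) with constants $(K,1/2,1)$. Then, for i.i.d.\ $N(0,1)$ data,
\[
\limsup_{n\to\infty}\PP\big(|I_n|\ge2\log_2(n)/\sqrt n\big)\ge1-5\alpha .
\]
\end{itemize}
\end{theorem}

Part (a) adapts the argument of Farrell (1964). For a positive continuous spectral density, $v_n\sim\sigma_n^2$ (Grenander, 1954), so the constant in Theorem~\ref{thm:ex} is optimal. For fractionally integrated noise with $0<d<1/2$, the limit of $v_n/\sigma_n^2$ exceeds $0.98$ (Adenstedt, 1974; Samarov and Taqqu, 1988). There our width is within about one per cent of what is possible with a known covariance.

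Part (b) reflects the known difficulty of uniform inference on the spectrum at frequency zero (P\"otscher, 2002). At every fixed $n$, protection against the whole class inflates the interval by a factor of order $K$, even for independent data. By Theorem~\ref{thm:ex}, the leading term of our confidence sequence does not depend on $K$. Part (c) shows that this is not simply because $\sqrt{\log\log n}$ absorbs constants. Without (ii), a hidden component can occur at any one of many scales, and the width must grow by a factor $\log n$.

\section{Discussion}\label{sec:disc}

Anytime-valid inference for time series does not require a Brownian approximation, or any other limit theorem. If the errors shrink and can be learned from blocks, both at some polynomial rate, the data determine the boundary. The guarantee is then uniform over a large nonparametric class, and the width is first-order optimal for short-memory Gaussian series.

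Three limitations remain. First, the proofs use only Markov's inequality, and the constants are not optimized. With $A=A_0$, the first bounded set appears at a sample size that is polynomial in $K/\alpha$ for fixed $\delta$, but far beyond any practical one. We have run no simulations. Second, the sequence is conservative, and its sharp width bounds hold in probability. Third, our lower bound on the leading constant concerns Gaussian means. We do not claim that the widths in the Hermite and stable cases are optimal among all confidence sequences. A version with practical constants, using concentration inequalities in place of first moments, is the natural next step.

\section*{AI use declaration}
The results and the text of this paper were produced by a large language model.

\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:cover}}

Assumption~\ref{ass} is in force throughout this subsection.

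\begin{lemma}\label{lem:one}
Let $L\le\ell\le n$, $0<p<1/2$ and $\kappa=K\min(\lfloor n/\ell\rfloor,\ell)^{-\delta}$. Then $\E|\widehat V_n(\ell)-s(\ell)|\le2\kappa s(\ell)$, and
\[
\PP\big(\widehat q_n(\ell,p)<q(\ell,2p)-s(\ell)\big)\le\frac{4\kappa}p,\qquad
\PP\big(\widehat q_n(\ell,p)>q(\ell,p/2)+s(\ell)\big)\le\frac{6\kappa}p .
\]
\end{lemma}

\begin{proof}
Write $s=s(\ell)$ and $B=\lfloor n/\ell\rfloor$. We have $|\widehat e_i-e_{\ell,i}|\le e_{B\ell}$, and $\E e_{B\ell}\le\kappa s$ by (i). Together with (ii) for $\varphi(y)=y$, this gives the first claim. It also gives $\PP(e_{B\ell}>s/2)\le2\kappa$.

Let $x=q(\ell,2p)$, so that $\PP(e_\ell\ge x)\ge2p$. The function $\varphi(y)=\min\{(y-x+s/2)_+,s/2\}$ has $\E\varphi(e_\ell)\ge ps$. By (ii), its block average exceeds $ps/2$ except with probability $2\kappa/p$. In that case more than $pB$ of the $e_{\ell,i}$ exceed $x-s/2$. If also $e_{B\ell}\le s/2$, then $\widehat q_n(\ell,p)\ge x-s$.

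Now let $x=q(\ell,p/2)$ and $\varphi(y)=\min\{(y-x)_+,s/2\}$, so that $\E\varphi(e_\ell)\le ps/4$. The block average is below $ps/2$ except with probability $4\kappa/p$. In that case fewer than $pB$ of the $e_{\ell,i}$ reach $x+s/2$. If also $e_{B\ell}\le s/2$, then $\widehat q_n(\ell,p)\le x+s$.
\end{proof}

Call the pair $(J,h)$ \emph{resolved} if
\begin{equation}\label{eq:res}
M_h\ge L\qquad\text{and}\qquad KM_h^{-\delta}\le\eta p_h^2 .
\end{equation}
Since $J\le D_h$, $h\le\sqrt{D_h}$ and $D_{h+1}\le2D_h$, we have
\[
(\eta p_h^2)^{-1}\le C\alpha^{-2}D_h^{15}\,4^{\sqrt{D_h}}
\]
with an absolute constant $C$. Let $A_0$ be the least integer such that every integer $D\ge A_0$ satisfies $2^D\ge L$ and $2^{\delta D}\ge CK\alpha^{-2}D^{15}4^{\sqrt D}$. It has the size stated in the theorem, and every pair with $D_h\ge A_0$ is resolved. Hence all pairs are resolved if $A\ge A_0$, and all but finitely many are resolved for any $A$.

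For a resolved pair and $n\in\N$ with $n\ge\ell_h$, define the deterministic ratio
\[
\rho_h(n)=\frac{q(n,2p_h)}{s(n/M_h)}\le\frac{s(n)}{2p_h\,s(n/M_h)}\le\frac{KM_h^{-\delta}}{2p_h}\le1 .
\]
Here we used Markov's inequality, (i) and \eqref{eq:res}. Call $n\in\N$ \emph{$h$-predictable} if $n\ge\ell_h$ and
\begin{equation}\label{eq:pred}
\rho_h(n)\le(1+\eta)\max\Big\{M_h^{-h},\max_{\ell\in W_h(n)}\rho_h(\ell)\Big\}.
\end{equation}
Let $S_h$ be the set of all other grid points. Since $M_0^{0}=1$, the set $S_0$ consists exactly of the grid points below $\ell_0$.

\begin{lemma}\label{lem:count}
If $(J,h)$ is resolved, then $S_h$ has at most $N_h$ elements.
\end{lemma}

\begin{proof}
Write $D=D_h$. There are $J(2D+2^h)$ grid points below $\ell_h$. List the remaining elements of $S_h$ as $t_1<t_2<\cdots$. Advancing $JD$ grid positions multiplies a point by $M_h$, so $t_i\in W_h(t_{i+JD})$. Since \eqref{eq:pred} fails at each $t_i$, induction gives
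\[
1\ge\rho_h(t_{1+aJD})>(1+\eta)^{a+1}M_h^{-h}
\]
whenever $t_{1+aJD}$ exists. As $\log(1+\eta)\ge\eta\log2$, this forces $a+1<hDJ$. The list therefore has at most $hJ^2D^2$ elements. Finally, $J(2D+2^h)+hJ^2D^2\le2^hJ^2D^2$ because $J,D\ge2$.
\end{proof}

\begin{lemma}\label{lem:fail}
If $(J,h)$ is resolved and $n$ is $h$-predictable, then $\PP(e_n>r_J(n))\le5p_h$.
\end{lemma}

\begin{proof}
Write $M=M_h$ and $p=p_h$. Let $\ell\in W_h(n)$ maximize $\rho_h$; this choice is not random. If $W_h(n)$ is empty, omit all statements about $\ell$. The lengths $\ell$, $\ell/M$ and $n/M$ lie between $M$ and $n/M$. Lemma~\ref{lem:one} therefore applies to each with $\kappa\le KM^{-\delta}\le\eta p^2$. Except with probability $2p+4\eta p+6p^2\le5p$, we have:
\begin{itemize}
\item $e_n\le q(n,2p)$;
\item $\widehat q_n(\ell,p)\ge q(\ell,2p)-s(\ell)$;
\item $|\widehat V_n-s|\le\eta s$ at all three lengths.
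\end{itemize}
Since $\eta\le1/2$, it follows that $\widehat q_n(\ell,p)+2\widehat V_n(\ell)\ge q(\ell,2p)$. Using $\rho_h(\ell)\le1$, we get $\widehat\rho_{h,n}(\ell)\ge\rho_h(\ell)/(1+\eta)$. By \eqref{eq:pred}, $\widehat c_h(n)\ge\rho_h(n)/(1+\eta)^2$. Hence $r_J(n)\ge\rho_h(n)s(n/M)=q(n,2p)\ge e_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Fix $J$, and let $h_0$ be the least level such that $(J,h)$ is resolved for all $h\ge h_0$. For $n\in\N\setminus S_{h_0}$, let $h(n)$ be the least $h\ge h_0$ with $n\in S_{h+1}$. It exists because $\ell_h\to\infty$. By construction, $n$ is $h(n)$-predictable. Lemmas~\ref{lem:count} and~\ref{lem:fail} give
\begin{equation}\label{eq:sum}
\sum_{n\in\N\setminus S_{h_0}}\PP(e_n>r_J(n))\le\sum_{h\ge h_0}5p_hN_{h+1}\le\sum_{h\ge0}\frac{\alpha_J}{(h+1)(h+2)}=\alpha_J .
\end{equation}
By the triangle inequality, $\theta\notin C_n$ implies $e_{n_J}>r_J(n_J)$ for some $J$ in \eqref{eq:C}.

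If $A\ge A_0$, then $h_0=0$ for all $J$. The sum \eqref{eq:sum} then includes every point at which $r_J$ is defined, and $\sum_J\alpha_J=\alpha$ proves (a).

For general $A$, we have $h_0=0$ for all but finitely many $J$, and each $S_{h_0}$ is finite. The sum of $\PP(e_n>r_J(n))$ over all $J$ and all grid points $n\ge\ell_0$ is thus finite. By the Borel--Cantelli lemma, only finitely many of these events occur. Each affects finitely many sets $C_n$, which proves (b).
\end{proof}

Corollary~\ref{cor} follows at once, since (b) gives $\PP(\theta\in C_n\text{ for all }n\ge m)\to1$.

\subsection{Proof of Theorem~\ref{thm:width}}

(a) Take $J=2$, write $n'=n_J$, and let $h^*$ be the largest level with $\ell_{h^*}\le n'$. For large $n$ we have $n'/M_{h^*}\ge L$. By Lemma~\ref{lem:one} and (i), for $h\le h^*$,
\[
\E\widehat V_{n'}(n'/M_h)\le3Ks(n'/M_h)\le3K^2(M_h/M_{h^*})^\delta s(n'/M_{h^*}).
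\]
Summing over $h$ and using $\widehat c_h\le1$ gives $\E w_n\le s(n)+s(n')+Cs(n'/M_{h^*})$. Since $2^{h^*}\le\log_2n$, we have $\log M_{h^*}=O((\log\log n)^2)$, and the claim follows.

\smallskip\noindent
(b) Fix $J$; constants may now depend on it. As $h\to\infty$, we have $p_h^{-1}\asymp2^hh^6$, $\log_2(\ell_h/M_h)\ge2^h$ and $D_h=o(2^h)$. In particular, $\log\ell_h\ge(p_h/2)^{-1/2}$ for large $h$. So for every sufficiently large $h_1\ge\gamma$, each level $h\ge h_1$ is resolved, has $g(p_h/2)\ge1$, and satisfies
\begin{equation}\label{eq:reg}
\frac1{1+\eta}\le\frac{M_h^\gamma s(\ell)}{s(\ell/M_h)}\le1+\eta,\qquad q(\ell,p_h/2)+4s(\ell)\le(1+\eta)g(p_h/2)s(\ell)
\end{equation}
for all grid points $\ell\ge\ell_h$.

For $n\in\N$, let $\Omega_n$ be the event that the following hold for all $h\ge h_1$ with $\ell_h\le n$:
\begin{itemize}
\item $|\widehat V_n-s|\le\eta s$ at the length $n/M_h$;
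\item for all $\ell\in W_h(n)$, the same holds at $\ell$ and $\ell/M_h$, and $\widehat q_n(\ell,p_h)\le q(\ell,p_h/2)+s(\ell)$.
\end{itemize}
At the lengths $\ell$ and $\ell/M_h$, Lemma~\ref{lem:one} applies with $\kappa\le K\{(2\ell/n)^\delta+(M_h/\ell)^\delta\}$. The grid is geometric and $M_h^2\le\ell\le n/M_h$, so these bounds sum over $W_h(n)$ to at most $CM_h^{-\delta}$. At the length $n/M_h$ we have $\kappa\le KM_h^{-\delta}$. By \eqref{eq:res}, uniformly in $n$,
\[
\PP(\Omega_n^c)\le C\sum_{h\ge h_1}M_h^{-\delta}/p_h\le C\sum_{h\ge h_1}p_h .
\]
This is arbitrarily small for large $h_1$.

On $\Omega_n$, \eqref{eq:reg} and $M_h^{-h}\le M_h^{-\gamma}$ give, for $h\ge h_1$,
\[
\widehat c_h(n)\le\frac{(1+\eta)^2}{1-\eta}\,g(p_h/2)M_h^{-\gamma},\qquad\widehat V_n(n/M_h)\le(1+\eta)^2M_h^\gamma s(n).
\]
For large $n$, every level with $\ell_h\le n$ has $p_h/2\ge\bar p_n$. So the levels $h\ge h_1$ contribute at most $(1+\eta)^6(1-\eta)^{-2}s(n)g(\bar p_n)$ to \eqref{eq:rJ}. Each of the finitely many levels $h<h_1$ contributes at most $C\widehat V_n(n/M_h)=O_P(s(n))$. This is negligible because $g(\bar p_n)\to\infty$.

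For arbitrary $n$ we have $n/(1+\eta)\le n_J\le n$. Hence $s(n_J)\le(1+\eta)^\gamma(1+o(1))s(n)$, $g(\bar p_{n_J})\le g(\bar p_n)$ and $|\widehat\theta_{1:n}-\widehat\theta_{1:n_J}|=O_P(s(n))$. Therefore
\[
w_n\le(1+o_P(1))\frac{(1+\eta)^{6+\gamma}}{(1-\eta)^2}\,s(n)g(\bar p_n).
\]
As $\eta=1/J$ can be taken arbitrarily small, the result follows.\qed

\subsection{Proofs for the examples}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Let $\sigma_\ell^2$ be the variance of a block mean, so that $s(\ell)=\sqrt{2/\pi}\,\sigma_\ell$. The covariance matrix $\Gamma$ of $B$ block means has $\|\Gamma\|/B\le\lambda B^{-2\delta}\sigma_\ell^2$. Since $\sigma_{B\ell}^2\le\|\Gamma\|/B$, condition (i) holds. The map $y\mapsto B^{-1}\sum_i\varphi(|y_i|)$ is $B^{-1/2}$-Lipschitz. By the Gaussian Poincar\'e inequality, the average in (ii) has variance at most $\|\Gamma\|/B$, which gives (ii).

Block means of fractional Gaussian noise have the same nonnegative correlations $r(j)$ as the noise itself. The row sums are at most
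\[
1+2\sum_{j=1}^{B-1}r(j)=B^{2H}-(B-1)^{2H}\le2B^{2H-1}.
\]
For a spectral density $f$, we have $\|\Gamma\|\le2\pi\sup f/\ell$ and $\sigma_\ell^2\ge2\pi\inf f/\ell$. For independent sums, both $\Gamma$ and $\sigma_\ell^2$ add, so the bound is preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Write $\bar Y=\bar Y_{1:\ell}$. In each case we verify the following, for some $G,\xi'>0$ and $u\in(1,2]$:
\begin{equation}\label{eq:three}
\E|\bar Y|\sim G\ell^{-\gamma},\qquad(\E|\bar Y|^u)^{1/u}\le C\ell^{-\gamma},\qquad\E|\bar Y-\bar Y^{(T)}|\le CT^{-\xi'}\ell^{-\gamma}.
\end{equation}
Here $T\ge1$ is any integer, and $\bar Y^{(T)}$ is a function of the innovations $\varepsilon_t$ with $-T\ell<t\le\ell$.

\emph{Step 1: \eqref{eq:three} implies Assumption~\ref{ass}.} By \eqref{eq:lin}, $s(\ell)\sim G\ell^{-\gamma}$, which gives (i) for large $L$. For (ii) we may assume $\varphi(0)=0$. Let $\zeta_i$ be the conditional expectation of $\varphi(|\bar Y_{(i-1)\ell+1:i\ell}|)$ given the $\varepsilon_t$ with $(i-1-T)\ell<t\le i\ell$. Then $\|\zeta_i\|_u\le C\ell^{-\gamma}$ and
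\[
\E|\varphi(e_{\ell,i})-\zeta_i|\le C(\ell^{-\xi}+T^{-\xi'})\ell^{-\gamma}.
\]
Within each residue class modulo $T+1$, the $\zeta_i$ are i.i.d. Take $T=\lceil\sqrt B\rceil$, so that there are at most $3\sqrt B$ classes, each of size at most $2\sqrt B$. For independent centered variables and $1\le u\le2$, von Bahr and Esseen (1965) give $\E|\sum_iU_i|^u\le2\sum_i\E|U_i|^u$. Applying this in each class yields
\[
\E\Big|\frac1B\sum_{i=1}^B\zeta_i-\E\zeta_1\Big|\le CB^{-(1-1/u)/2}\ell^{-\gamma}.
\]
This proves (ii) for a sufficiently small $\delta>0$.

If $\log\ell\ge p^{-1/2}$ and $p$ is small, then $\PP(|R_{1:\ell}|>s(\ell))\le C\ell^{-\xi}\le p/2$. So $q(\ell,p)$ is at most $s(\ell)$ plus the upper $(p/2)$-quantile of $|\bar Y|$. To check \eqref{eq:g}, it is therefore enough to bound the tail of $\bar Y$.

\emph{Step 2: types (S) and (L).} For (S), $\ell\sigma_\ell^2$ tends to the long-run variance. Conditioning each $Y_t$ on the retained innovations changes it by at most $C\chi^{T\ell}$ in $L^2$, which gives the last bound in \eqref{eq:three}. By Jirak (2016, Theorem 2.2), a centered causal series with a finite third moment, positive long-run variance and $\sum_jj^2\|Y_j-Y_j^\star\|_3<\infty$ satisfies
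\begin{equation}\label{eq:BE}
\sup_x|\PP(\bar Y\le x\sigma_\ell)-\Phi(x)|=O(\ell^{-1/2}).
\end{equation}

For a linear process, $\bar Y=\sum_{j\le\ell}b_j\varepsilon_j$ with $b_j=\ell^{-1}\sum_{t=\max(1,j)}^\ell a_{t-j}$. We have $\max_j|b_j|\le C\ell^{d-1}$, and $|b_j|\le C|j|^{d-1}$ for $j\le-\ell$. For $d>0$, the function $\ell^{1-d}b_{\lfloor x\ell\rfloor}$ converges to $(c/d)\{(1-x)_+^d-(-x)_+^d\}$. With $\tau=2$ for type (L), dominated convergence gives, for some $c'>0$,
\begin{equation}\label{eq:b}
\sum_j|b_j|^\tau\sim c'\ell^{-\tau\gamma},\qquad\sum_{j\le-T\ell}|b_j|^\tau\le C(T\ell)^{-\tau\gamma}.
\end{equation}
For (L), this gives the last two bounds in \eqref{eq:three}. The classical Berry--Esseen theorem gives \eqref{eq:BE}, because $\max_j|b_j|/\sigma_\ell=O(\ell^{-1/2})$.

In both cases, \eqref{eq:BE} and uniform integrability give $\E|\bar Y|\sim\sqrt{2/\pi}\,\sigma_\ell$. Also, for small $p$ and $\log\ell\ge p^{-1/2}$,
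\[
\PP\big(|\bar Y|>\sigma_\ell\sqrt{2\log(4/p)}\big)\le p/4+O(\ell^{-1/2})\le p/2 .
\]
Hence \eqref{eq:g} holds with $g(p)=\sqrt{\pi\log(1/p)}$.

\emph{Step 3: type (T).} Here \eqref{eq:b} holds, trivially so if $Y_t=\varepsilon_t$. Any sum $\sum_jb_j\varepsilon_j$ has the law of $(\sum_j|b_j|^\tau)^{1/\tau}\varepsilon_0$, and $\E|\varepsilon_0|^u<\infty$ for $u<\tau$. This gives \eqref{eq:three}. For $\tau<2$ we have $\PP(|\varepsilon_0|>x)\le Cx^{-\tau}$, so $g(p)=Cp^{-1/\tau}$ works. For $\tau=2$, let $\sigma_*^2$ be the supremum of $\Var f(\varepsilon_0)$ over functionals of norm at most one. Then $\PP(|\varepsilon_0|>\E|\varepsilon_0|+\sigma_*x)\le e^{-x^2/2}$, so $g(p)=\sigma_*\sqrt{2\log(1/p)}/\E|\varepsilon_0|$ works. For these tail bounds see Ledoux and Talagrand (1991, Chapters 3 and 5).

\emph{Step 4: type (H).} The covariance of $Z$ satisfies $r(j)\sim c'j^{2d-1}$. Hence $\ell^\gamma\bar Y$ is bounded in $L^2$, and it converges in law to a nondegenerate limit (Dobrushin and Major, 1979). This gives the first two statements in \eqref{eq:three}.

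Let $\bar Y^{(T)}$ be the conditional expectation of $\bar Y$ given the retained innovations. Let $r'(t,t')$ be the covariance of the corresponding truncations of $Z_t$ and $Z_{t'}$. Both $|r(t-t')|$ and $|r'(t,t')|$ are at most $C(1+|t-t'|)^{2d-1}$, and they differ by at most $C(T\ell)^{2d-1}$. Conditioning turns a Hermite polynomial into the Wick power of the truncated variable. Therefore
\[
\E|\bar Y-\bar Y^{(T)}|^2=\frac{C}{\ell^2}\sum_{t,t'=1}^\ell\{r(t-t')^k-r'(t,t')^k\}\le C\ell^{(k-1)(2d-1)}(T\ell)^{2d-1}=CT^{2d-1}\ell^{-2\gamma}.
\]
A variable in the $k$th Gaussian chaos satisfies $\PP(|\bar Y|>x\|\bar Y\|_2)\le\exp(-c_kx^{2/k})$ for $x\ge2$ (Janson, 1997, Theorem 6.7). So $g(p)=C\{\log(1/p)\}^{k/2}$ works.

In all cases Theorem~\ref{thm:width}(b) now gives the stated bound, since $\log(1/\bar p_n)\sim\log\log n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonlin}]
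For the sample mean of $\psi(Z_t)$, take $Y_t$ to be the $k$th term of the Hermite expansion. The remainder has variance at most
\[
C\ell^{-2}\sum_{t,t'=1}^\ell|r(t-t')|^{k+1}\le C\ell^{-\min\{1,(k+1)(1-2d)\}}\log(e\ell).
\]
This is polynomially smaller than $\ell^{-k(1-2d)}$, as required.

For a quantile at level $p$, put $U_t=Z_t-\bar Z_{1:\ell}$. By translation equivariance, $R=R_{1:\ell}$ is the sample quantile of the $U_t$ minus $\Phi^{-1}(p)$. It suffices to consider large $\ell$. Uniformly in $t$ and $t'$,
\[
\operatorname{Cov}(U_t,U_{t'})=r(t-t')+O(\ell^{-2\gamma}).
\]
Expand $\mathbf1\{U_t\le y\}$ in Hermite polynomials of the standardized $U_t$. Uniformly in $y$, the constant term is $\Phi(y)+O(\ell^{-2\gamma})$, and the linear term is $-\{\Phi'(y)+O(\ell^{-2\gamma})\}U_t$. The remaining parts have covariances bounded by $\operatorname{Corr}(U_t,U_{t'})^2$. Since $\sum_tU_t=0$, the empirical distribution function $\widehat F$ of the $U_t$ satisfies
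\[
\sup_y\|\widehat F(y)-\Phi(y)\|_2\le C\omega,\qquad\omega=\ell^{-\min(1/2,2\gamma)}\sqrt{\log\ell}.
\]
Chebyshev's inequality gives $\PP(|R|>x)\le C\omega^2/x^2$ for $0<x\le1$. A sample quantile is bounded in absolute value by $\ell^{-1}\sum_t|U_t|/\min(p,1-p)$, so $\|R\|_2\le C$. Therefore
\[
\E|R|\le\int_0^1\min(1,C\omega^2/x^2)\,dx+\|R\|_2\,\PP(|R|>1)^{1/2}\le C\omega .
\]
As $\gamma<1/2$, we have $\omega\le C\ell^{-\gamma-\xi}$ for some $\xi>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $\PP_\mu$ denote the law with mean $\mu$: the given Gaussian series in (a), and i.i.d.\ $N(\mu,1)$ data in (b) and (c). By equivariance, for $\mu>0$,
\begin{equation}\label{eq:two}
\PP_0(|I_n|\ge2\mu)\ge1-\PP_\mu(0\notin I_n)-\PP_{-\mu}(0\notin I_n).
\end{equation}

(a) Put $n_k=k^k$ and $\mu_k=(1-\varepsilon)\sqrt{2v_{n_k}\log\log n_k}$. Let $\nu$ be the first $n$ with $0\notin I_n$, and let $E_k=\{n_{k-1}<\nu\le n_k\}$. Under $\PP_\mu$, the log-likelihood ratio against $\PP_0$ at time $n$ is normal with mean $\mu^2/(2v_n)$ and variance $\mu^2/v_n$.

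Regular variation gives $\mu_k^2/v_{n_{k-1}}\to0$. Hence $\PP_{\pm\mu_k}(\nu\le n_{k-1})\le\alpha+o(1)$. At time $n_k$ the log-likelihood ratio has mean $\sim(1-\varepsilon)^2\log k$, so it exceeds $\log k$ with probability $o(1)$. Therefore
\[
\PP_{\pm\mu_k}(0\notin I_{n_k})\le\alpha+k\,\PP_0(E_k)+o(1).
\]
The events $E_k$ are disjoint, so $\liminf_kk\,\PP_0(E_k)=0$. Now apply \eqref{eq:two}.

\smallskip\noindent
(b) Put $\mu=K/(10\sqrt n)$ and $N=5n$. Let $X_t=\varepsilon_t+U_t$, where the $\varepsilon_t$ are i.i.d.\ $N(0,1)$. Here $U$ is an independent stationary chain on $\{-\mu,\mu\}$ that is redrawn uniformly with probability $1/N$ at each step. Its block means satisfy $\Var(\bar U_{1:\ell})\le\mu^2\min(1,2N/\ell)$. By Jensen's inequality, $s(\ell)\ge\sqrt{2/(\pi\ell)}$. Also $s(B\ell)^2\le(1+2\mu^2N)/(B\ell)$.

Given $U$, the variables $\varphi(e_{\ell,i})$ are independent with variance at most $1/\ell$. Their conditional means are $1$-Lipschitz functions of the block means of $U$. Two blocks of $U$ are independent if a redraw occurs between them, so at lag $i\ge1$ these functions have correlation at most $(1-1/N)^{(i-1)\ell}$. Hence
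\[
\Var\Big(\frac1B\sum_{i=1}^B\varphi(e_{\ell,i})\Big)\le\frac1{B\ell}+\frac{\Var(\bar U_{1:\ell})}B\Big(3+\frac{2N}\ell\Big)\le\frac{1+8\mu^2N}{B\ell}.
\]
For $K\ge3$ we have $(\pi/2)(1+8\mu^2N)=\pi/2+\pi K^2/5\le K^2$. So Assumption~\ref{ass} holds with constants $(K,1/2,1)$.

With probability at least $2/5$, we have $U_1=\dots=U_n=\mu$, and the same is true for $-\mu$. Coverage of the mean $0$ thus forces $\PP_{\pm\mu}(0\notin I_n)\le5\alpha/2$. Apply \eqref{eq:two}.

\smallskip\noindent
(c) Fix $N$ and draw $k$ uniformly from $\{N+1,\dots,2N\}$. Let $U$ alternate between $\pm\mu_k$, where $\mu_k=k2^{-k/2}$, on stretches of length $5\cdot2^k$ with a uniformly random phase. Put $X_t=\varepsilon_t+U_t$ with independent $N(0,1)$ noise. This series is stationary with mean zero, and
\[
\E|\bar U_{1:\ell}|\le\frac1N\sum_{k=N+1}^{2N}\mu_k\min(1,5\cdot2^k/\ell)\le2\sum_{k\ge1}2^{-k/2}\min(1,5\cdot2^k/\ell)\le C\ell^{-1/2}.
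\]
Since also $s(\ell)\ge\sqrt{2/(\pi\ell)}$, condition (i) holds with $\delta=1/2$, $L=1$ and an absolute constant $K$.

Given $k$, each of the events $U_1=\dots=U_{2^k}=\pm\mu_k$ has probability at least $2/5$. Simultaneous coverage therefore implies
\[
\frac1N\sum_{k=N+1}^{2N}\big\{\PP_{\mu_k}(0\notin I_{2^k})+\PP_{-\mu_k}(0\notin I_{2^k})\big\}\le5\alpha .
\]
By \eqref{eq:two}, some $k>N$ has $\PP_0(|I_{2^k}|\ge2k2^{-k/2})\ge1-5\alpha$. As $N$ is arbitrary, the claim follows.\qed

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Adenstedt, R. K. (1974). On large-sample estimation for the mean of a stationary random sequence. \emph{Ann. Statist.} 2, 1095--1107.

Bahadur, R. R. and Savage, L. J. (1956). The nonexistence of certain statistical procedures in nonparametric problems. \emph{Ann. Math. Statist.} 27, 1115--1122.

Bai, S., Taqqu, M. S. and Zhang, T. (2016). A unified approach to self-normalized block sampling. \emph{Stochastic Process. Appl.} 126, 2465--2493.

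Bertail, P., Politis, D. N. and Romano, J. P. (1999). On subsampling estimators with unknown rate of convergence. \emph{J. Amer. Statist. Assoc.} 94, 569--579.

Blanchet, J., Glynn, P. and Yang, W. (2026). Extending subsampling to sequential stopping. arXiv:2609.00717.

Chover, J. (1966). A law of the iterated logarithm for stable summands. \emph{Proc. Amer. Math. Soc.} 17, 441--443.

Darling, D. A. and Robbins, H. (1967). Confidence sequences for mean, variance, and median. \emph{Proc. Natl. Acad. Sci. USA} 58, 66--68.

Dobrushin, R. L. and Major, P. (1979). Non-central limit theorems for non-linear functionals of Gaussian fields. \emph{Z. Wahrsch. Verw. Gebiete} 50, 27--52.

Farrell, R. H. (1964). Asymptotic behavior of expected sample size in certain one sided tests. \emph{Ann. Math. Statist.} 35, 36--72.

Ge, M. and Liu, Y. (2026). Time-uniform dependent central limit theory. arXiv:2610.29288.

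Gin\'e, E. and Nickl, R. (2010). Confidence bands in density estimation. \emph{Ann. Statist.} 38, 1122--1170.

Gnettner, F. and Kirch, C. (2025). A new and flexible class of sharp asymptotic time-uniform confidence sequences. \emph{Statist. Probab. Lett.} 226, 110462.

Grenander, U. (1954). On the estimation of regression coefficients in the case of an autocorrelated disturbance. \emph{Ann. Math. Statist.} 25, 252--272.

Hall, P., Jing, B.-Y. and Lahiri, S. N. (1998). On the sampling window method for long-range dependent data. \emph{Statist. Sinica} 8, 1189--1204.

Ho, H.-C. and Hsing, T. (1996). On the asymptotic expansion of the empirical process of long-memory moving averages. \emph{Ann. Statist.} 24, 992--1024.

Howard, S. R., Ramdas, A., McAuliffe, J. and Sekhon, J. (2021). Time-uniform, nonparametric, nonasymptotic confidence sequences. \emph{Ann. Statist.} 49, 1055--1080.

Janson, S. (1997). \emph{Gaussian Hilbert Spaces}. Cambridge University Press.

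Jirak, M. (2016). Berry--Esseen theorems under weak dependence. \emph{Ann. Probab.} 44, 2024--2063.

Kutta, T. and Shao, X. (2026). Anytime-valid inference for time series via self-normalization. arXiv:2611.26536.

Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.

Mori, T. and Oodaira, H. (1986). The law of the iterated logarithm for self-similar processes represented by multiple Wiener integrals. \emph{Probab. Theory Related Fields} 71, 367--391.

Politis, D. N. and Romano, J. P. (1994). Large sample confidence regions based on subsamples under minimal assumptions. \emph{Ann. Statist.} 22, 2031--2050.

P\"otscher, B. M. (2002). Lower risk bounds and properties of confidence sets for ill-posed estimation problems with applications to spectral density and persistence estimation, unit roots, and estimation of long memory parameters. \emph{Econometrica} 70, 1035--1065.

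Samarov, A. and Taqqu, M. S. (1988). On the efficiency of the sample mean in long-memory noise. \emph{J. Time Series Anal.} 9, 191--200.

von Bahr, B. and Esseen, C.-G. (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36, 299--303.

Waudby-Smith, I., Arbour, D., Sinha, R., Kennedy, E. H. and Ramdas, A. (2024). Time-uniform central limit theory and asymptotic confidence sequences. \emph{Ann. Statist.} 52, 2613--2640.

Wu, W. B. (2005). Nonlinear system theory: Another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102, 14150--14154.
\par}

\end{document}
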